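# BOUNDED-ERROR QUANTUM COMPUTATION FROM EXPONENTIALLY SMALL GAPS IN CONSTANT SPACE

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We show that a two-way quantum finite automaton (2QFA), whose input head may be in superposition, can turn an exponentially small difference between accepting and rejecting probabilities into a bounded-error decision.

Firstly, we show that a fixed automaton with rational amplitudes can rotate one of its qubits by an angle exponentially small in the input length, with noise exponentially smaller than the angle.

Secondly, we use this rotation to prove a general amplification theorem:
(i) the bounded-error languages of 2QFAs are exactly those defined by comparing two gaps, which may be as small as $2^{-O(n)}$;
(ii) inverse-polynomial gaps can be amplified with polynomial overhead;
(iii) for algebraic amplitudes, the exact counting class $\mathrm{C_=QSPACE}(1)$ is contained in $\mathrm{BQSPACE}(1)$.

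Finally, we show that bounded-error 2QFAs with rational amplitudes simulate every nondeterministic two-way *two-head* automaton that accepts in linear time. They therefore recognize all linear context-free languages, all realtime one-counter languages, all Dyck languages, an NL-complete language, and an exponentially padded unary copy of every tally language in NL. These simulations take exponential expected time.

## 1. INTRODUCTION

Constant space is one of the few settings in which quantum and classical computation can be compared without unproven assumptions. The general constant-space quantum model is the 2QFA of Yakaryılmaz [Ya11], which combines the quantum head of Kondacs and Watrous [KW97] with arbitrary superoperators.

The strongest algorithms given for this model in [Ya11] have unbounded error. They accept a nonmember with probability exactly $\frac12$, and a member with a probability that may exceed $\frac12$ by an exponentially small amount. The published bounded-error algorithms cover more special families [KW97, AW02, YS10, Ya12, Re20]. In this paper, we show that an exponentially small advantage of this kind always suffices for bounded error.

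Two conversions to bounded error are known.

1. Yakaryılmaz and Say [YS10] convert a rational *realtime* automaton with exclusive cutpoint into a bounded-error quantum automaton. They store its probability vector in amplitudes, where subtraction is possible.
2. Le Gall, Nishimura, and Yakaryılmaz [LNY21] show that bounded-error quantum *logarithmic* space without a time bound equals PL.

Neither method applies to a 2QFA. Its density matrix has $\Theta(n^2)$ entries, whereas the simulating machine has only $O(n)$ amplitudes and no work tape. Moreover, the classical analogue of our result is false. Palindromes are defined by a rational probabilistic automaton with inclusive cutpoint, but bounded-error probabilistic machines need logarithmic space for them [FK94].

The paper is organized as follows. Section 2 gives the definitions and basic facts.

In Section 3, we construct the small rotation. The head is sent as a wave towards a barrier that covers the whole input. A fixed rotation is applied to a qubit only at the far side of the barrier. The wave comes back almost unchanged, and the qubit is left rotated by an exponentially small angle. The analysis uses Schur's recursion [Sc17], whose connection with quantum walks is known [GVWW13]. Scattering of a narrow-band wave was used for another algorithmic purpose in [FGG08].

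In Section 4, we prove the amplification theorem (Theorem 4.2) and the inclusion of exact counting in bounded error (Theorem 4.6). We use a qubit as an analog counter, an idea of Aaronson and Drucker [AD11]. Their automaton has transition amplitudes tuned to the bias it must detect. Ours is a single machine that works for all input lengths, and Section 3 is what makes this possible.

In Section 5, we simulate two-head automata (Theorem 5.2). The comparison of two computational paths through a memory that is never read follows [KW97, YFSA12]. The consequences include positive answers to two questions in the literature: whether bounded-error 2QFAs recognize a nonstochastic language [Ya11, AY21], and whether they recognize a nonregular unary language [BGRY16].

Section 6 is the conclusion.

## 2. PRELIMINARIES

### 2.1. Basic Notation

1. The input $w\in\Sigma^*$ has length $n$. The string ¢$w$\$ occupies squares $0,\dots,n+1$.
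2. $\mathbb T$ is the unit circle, and $\int$ denotes the average over $\mathbb T$.
3. A *Blaschke product of degree $k$* is a unimodular constant times $k$ factors $(z-a)/(1-\bar a z)$ with $|a|<1$. Such a function $U$ is analytic on a neighbourhood of the closed unit disc and has modulus 1 on $\mathbb T$. Also, $zU'/U$ is nonnegative on $\mathbb T$ and has average $k$.

### 2.2. Two-Way Quantum Finite Automata

We follow [Ya11, Chapter 3]. A 2QFA has a finite set $Q$ of internal states and a finite register alphabet $\Omega=\Omega_n\cup\Omega_a\cup\Omega_r$. A transition depends on the state and the scanned symbol. It changes the state, moves the head by at most one square, and writes a symbol $\omega\in\Omega$.

On each input, the transition amplitudes define operators $E_\omega$ on the span of the configurations $(q,x)$, where $x$ is the head position. These must satisfy $\sum_\omega E_\omega^\dagger E_\omega=I$. The computation starts in a fixed state on ¢, and the head never leaves the marked part of the tape.

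In one step from a unit vector $\psi$, the symbol $\omega$ is obtained with probability $\|E_\omega\psi\|^2$, and the new vector is proportional to $E_\omega\psi$. The machine continues, accepts, or rejects according to whether $\omega$ is in $\Omega_n$, $\Omega_a$, or $\Omega_r$. The register is then discarded.

A machine is *unidirectional* if each head movement is determined by the state being entered. It is then given by matrices $E_{\sigma,\omega}$ indexed by $Q$. It is well-formed if $\sum_\omega E_{\sigma,\omega}^\dagger E_{\sigma,\omega}=I$ for every tape symbol $\sigma$.

### 2.3. Language Recognition and Space Classes

All machines below halt with probability 1. A machine halts *absolutely* if, on every input, its running time is bounded with certainty. Let $f^a_{\mathcal M}(w)$ and $f^r_{\mathcal M}(w)$ be the accepting and rejecting probabilities of $\mathcal M$. Its *gap* is

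$$\gamma_{\mathcal M}(w)=f^a_{\mathcal M}(w)-f^r_{\mathcal M}(w).$$

- $\mathrm{BQSPACE}(1)$ is the class of languages recognized by 2QFAs with some error bound less than $\frac12$.
- $\mathrm{C_=QSPACE}(1)$ is the class of languages $\{w\mid \gamma_{\mathcal M}(w)=0\}$, where $\mathcal M$ is an absolutely halting 2QFA.
- $\mathrm{coC_=QSPACE}(1)$ is the class of their complements.

The subscripts $\mathbb Q$ and $\mathbb A$ restrict the amplitudes to rational and algebraic numbers, respectively.

### 2.4. Basic Facts

**Fact 2.1.** *A probabilistic transition with rational probabilities can be implemented with rational amplitudes.*

*Proof.* Write each probability as a sum of four squares of rationals. Use these rationals as amplitudes, with a separate register symbol for each source state, target, and summand. ∎

The same device completes a partially specified machine. Every unspecified pair of a state and a symbol is made to reject, using a register symbol of its own.

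**Fact 2.2.** *A 2QFA can call a fixed collection of 2QFAs as subroutines under finite classical control, with $O(n)$ extra steps per call. The calls are independent, and the caller can keep a qubit that they do not disturb.*

*Proof.* Give each subroutine its own states and register symbols, so that different subroutines never interfere. When a subroutine halts, keep its outcome in the control and erase its state by a classical step. Then walk the head to ¢ by classical steps, so that the next call starts from a fixed configuration. To add the qubit, tensor all these operators with the $2\times2$ identity. ∎

By Fact 2.2, the error can be reduced by majority voting, and $\mathrm{BQSPACE}_{\mathbb Q}(1)$ is closed under Boolean operations. Also, finitely many inputs can always be decided by a table in the finite control.

**Fact 2.3.** *For a rational $p\in(0,1)$ and an integer $m\ge1$, a 2QFA with rational amplitudes can toss a coin with success probability $p^n$ or $(n+1)^{-m}$ in expected time $O(n)$.*

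*Proof.* For the first coin, toss a $p$-coin on every input symbol and require all tosses to succeed. For the second, run $m$ unbiased random walks from square 1 and require each to reach \$ before ¢. ∎

A machine that accepts when such a coin succeeds, and otherwise answers at random, has gap equal to the success probability of the coin.

## 3. SMALL ROTATIONS

### 3.1. Definitions

Let $|\pm\rangle=(|0\rangle\mp i|1\rangle)/\sqrt2$ be a basis for the extra qubit.

**Definition 3.1.** A *rotator* is a pair of subroutines $\mathrm{ROT}_{+1}$ and $\mathrm{ROT}_{-1}$ with the following effect on the qubit, averaged over all register outcomes. Both fix $|+\rangle\langle+|$ and $|-\rangle\langle-|$. They multiply $|+\rangle\langle-|$ by $\mu$ and $\bar\mu$, respectively, where

$$\mu=1-\alpha+i\beta$$

depends only on $n$. We call $\beta$ the *angle* and $\alpha$ the *noise*.

Our aim is to make the noise much smaller than the angle. Applying a fixed rotation with a small probability does not achieve this, since it makes the two quantities proportional.

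### 3.2. A Rotator with an Exponentially Small Angle

Fix positive rationals $\tau,\kappa$ with $\tau^2+\kappa^2=1$ and $\tau\le10^{-5}$. Such pairs exist with $\tau$ arbitrarily small. Let

$$R=\begin{pmatrix}\kappa&-\tau\\ \tau&\kappa\end{pmatrix},\qquad\text{so that}\qquad R|\pm\rangle=\eta_\pm|\pm\rangle,\quad \eta_\pm=\kappa\pm i\tau .$$

The subroutine $\mathrm{ROT}_b$ is unidirectional and starts in state $s$. The head moves right on entering $f_1$ or $r$, moves left on entering $\ell$, and otherwise stays put. The transitions are given in Figure 1. Only one of them acts on the qubit.

| Part | Symbol | Transitions |
|---|---|---|
| Start | ¢ | $s\mapsto f_1$ |
| Filter ($j=1,2$) | $\sigma\in\Sigma$ | $f_j\mapsto\frac35g_j+\frac45h_j$, $\quad h_j\mapsto h_j'$, $\quad h_j'\mapsto h_j''$ |
| | $\sigma\in\Sigma$ | $g_j\mapsto\frac45f_{3-j}+\frac35e_j$, $\quad h_j''\mapsto\frac35f_{3-j}-\frac45e_j$ |
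| Entrance | \$ | $f_1\mapsto \ell$ |
| Barrier | $\sigma\in\Sigma$ | $\ell\mapsto\tau \ell+\kappa r$, $\quad r\mapsto-\kappa \ell+\tau r$ |
| Mirror | ¢ | $\ell\mapsto r$, applying $R^{\,b}$ to the qubit |
| Exit | \$ | $r\mapsto e_3$ |

*Figure 1. The transitions of $\mathrm{ROT}_b$.*

On entering $e_j$ ($j=1,2,3$), the subroutine writes $\omega_j$ and ends. On entering any other state, it writes the common symbol $\omega_0$. For each tape symbol, the listed images are orthonormal, and the unlisted cases never occur. Hence the subroutine is well-formed, and its amplitudes are rational.

Define

$$F(\zeta)=\Big(\tfrac{12}{25}(1+\zeta)\Big)^{2n},\qquad \varphi(v)=\frac{\kappa+v}{1+\kappa v},$$

$$u_0^\pm=\eta_\pm,\qquad u_j^\pm(\zeta)=\varphi\big(\zeta\,u_{j-1}^\pm(\zeta)\big)\quad(1\le j\le n).$$

Since $\varphi$ is an automorphism of the disc, $u_j^\pm$ is a Blaschke product of degree $j$. We write $u^\pm$ for $u^\pm_n$.

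**Lemma 3.2.** *The subroutines of Figure 1 halt with probability 1, in expected time $O(n)$. They form a rotator with*

$$\mu=1-\int|F|^2\big(1-u^+\overline{u^-}\big).\tag{1}$$

*Proof.* Let $b=+1$, and let the qubit be $|+\rangle$ or $|-\rangle$. The mirror then multiplies the amplitude by $\eta_+$ or $\eta_-$ and leaves the qubit unchanged. We use generating functions in which the coefficient of $z^t$ is the amplitude of arriving after $t$ steps.

*The filter.* There are two routes from $f_j$ to $f_{3-j}$. They have lengths 2 and 4, and each has amplitude $\frac{12}{25}$. Each input square contains two such stages. So the generating function for reaching $(f_1,n+1)$ is $z^{4n+1}F(z^2)$.

If the subroutine were stopped at this configuration, it would end within $8n+1$ steps. By norm conservation and Parseval's identity, it would use the exits $e_1,e_2$ with total probability $1-\int|F|^2$. No transition leads from the barrier back to the filter. Hence the amplitudes at $e_1,e_2$ are the same in the actual subroutine, and they do not depend on the qubit.

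*The barrier.* Let $H_j$ be the generating function for the first passage from $(\ell,j)$ to $(r,j+1)$. Then $H_0=z\eta_\pm$. For $j\ge1$, the head is either reflected at once, or it enters the squares to the left of $j$ and returns to $j$ one or more times. Therefore

$$H_j=z\kappa+z\tau H_{j-1}\sum_{k\ge0}(-z\kappa H_{j-1})^k\,z\tau=z\,\frac{\kappa+zH_{j-1}}{1+\kappa zH_{j-1}} .$$

By induction, $H_j=z\,u_j^\pm(z^2)$. The generating function for exit $e_3$ is thus

$$G^\pm(z)=P(z)U^\pm(z),\qquad P(z)=z^{4n+4}F(z^2),\qquad U^\pm(z)=u^\pm(z^2).$$

*Halting.* Since $|U^\pm|=1$ on $\mathbb T$, exit $e_3$ has probability $\int|G^\pm|^2=\int|F|^2$. The three exits therefore have total probability 1. Let $G_t$ be the coefficients of $G=G^\pm$. Since $|P|\le1$ on $\mathbb T$,

$$\sum_t t\,|G_t|^2=\int zG'\,\overline G=\int zP'\,\overline P+\int|P|^2\,\frac{zU'}{U}\le\deg P+\deg U=O(n).$$

This bounds the expected time.

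*The effect on the qubit.* The operator $|+\rangle\langle-|$ is multiplied by $\sum A^+\overline{A^-}$. The sum is over all exits, times, and head positions, and $A^\pm$ are the corresponding amplitudes. The exits $e_1,e_2$ contribute $1-\int|F|^2$. The exit $e_3$ contributes $\int G^+\overline{G^-}=\int|F|^2u^+\overline{u^-}$. This proves (1).

For $b=-1$, the roles of $\eta_+$ and $\eta_-$ are exchanged, which conjugates $\mu$. ∎

**Lemma 3.3.** *For $n\ge1$, this rotator satisfies*

$$0\le\alpha\le2\,(81\tau^4)^n,\qquad \frac\tau2\Big(\frac{\tau^2}{76}\Big)^n\le\beta\le2\,(9\tau^2)^n .$$

*Proof.* We use the identities

$$\varphi(v)-1=\frac{(1-\kappa)(v-1)}{1+\kappa v},\qquad \varphi(v)-\varphi(v')=\frac{\tau^2(v-v')}{(1+\kappa v)(1+\kappa v')},\tag{2}$$

and the inequality $1-\kappa\le\tau^2$. As $|\eta_+-\eta_-|=2\tau$, the second identity gives, for $\zeta\in\mathbb T$,

$$|u^+-u^-|=2\tau\prod_{j=0}^{n-1}\frac{\tau^2}{|1+\kappa\zeta u_j^+|\,|1+\kappa\zeta u_j^-|}\ \ge\ 2\tau\Big(\frac{\tau^2}4\Big)^n.\tag{3}$$

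Let

$$S=\{\zeta\in\mathbb T: |1+\zeta|\ge6\tau\},\qquad J=\{u\in\mathbb T:|u-1|\le2\tau\}.$$

The arc $J$ contains $\eta_\pm$, because $|\eta_\pm-1|^2=2(1-\kappa)\le2\tau^2$. For $\zeta\in S$ and $u\in J$,

$$|1+\kappa\zeta u|\ge|1+\zeta|-|1-\kappa u|\ge|1+\zeta|-3\tau\ge\tfrac12|1+\zeta|\ge3\tau.\tag{4}$$

By (2) and (4), $|\varphi(\zeta u)-1|\le2\tau^2/(3\tau)<2\tau$. So, for $\zeta\in S$, the map $u\mapsto\varphi(\zeta u)$ sends $J$ into $J$. In particular, every $u_j^\pm(\zeta)$ lies in $J$.

*Upper bounds.* On $S$, equations (3) and (4) give $|u^+-u^-|\le2\tau\,(2\tau/|1+\zeta|)^{2n}$. Outside $S$, we have $|1+\zeta|<6\tau$ and $|u^+-u^-|\le2$. In both cases $|1+\zeta|^{2n}|u^+-u^-|\le2(6\tau)^{2n}$. Hence

$$|F|\,|u^+-u^-|\le2(3\tau)^{2n}\quad\text{on all of }\mathbb T .$$

By (1) and $|F|\le1$,

$$\alpha=\frac12\int|F|^2|u^+-u^-|^2\le2(3\tau)^{4n},\qquad \beta\le\int|F|^2|u^+-u^-|\le2(3\tau)^{2n}.$$

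*Lower bound.* Let $\zeta\in S$. The map $u\mapsto\varphi(\zeta u)$ is an orientation-preserving homeomorphism of $\mathbb T$ that sends $J$ into $J$. It therefore preserves the counterclockwise order on $J$. Since $\eta_-$ precedes $\eta_+$, we have $u^+=e^{i\vartheta}u^-$ with $0<\vartheta<\pi/2$. By (3),

$$\operatorname{Im}\big(u^+\overline{u^-}\big)=\sin\vartheta\ge\tfrac12|u^+-u^-|\ge\tau(\tau^2/4)^n .$$

The arc $|1+\zeta|\ge1$ lies in $S$ and has measure $\frac23$. On it, $|F|^2\ge(12/25)^{4n}\ge19^{-n}$. The rest of $S$ contributes nonnegatively to $\beta$. Outside $S$, we have $|F|^2\le(3\tau)^{4n}$. Thus

$$\beta\ge\tfrac23\,\tau\,(\tau^2/76)^n-(81\tau^4)^n .$$

Since $\tau\le10^{-5}$, we have $(81\cdot76\,\tau^2)^n\le\tau/6$, and the bound follows. ∎

### 3.3. A Rotator with a Polynomially Small Angle

**Lemma 3.4.** *For every integer $m\ge1$, there is a rotator with algebraic amplitudes and expected time $O(n)$ such that*

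$$\beta=\Theta(n^{-m-1/2}),\qquad\alpha=\Theta(n^{-2m-1/2}).$$

*Proof.* In the filter of Figure 1, replace both $\frac35$ and $\frac45$ by $\frac1{\sqrt2}$. The filter polynomial becomes $F(\zeta)=((1+\zeta)/2)^{2n}$. We replace the entrance, barrier, mirror, and exit by a device located on \$. Let

$$Y(z)=(2-z^2-z^{-2})^m,\qquad \Phi(z)=\frac{1+iY(z)}{1-iY(z)} .$$

On $\mathbb T$, the function $Y$ is real and lies in $[0,4^m]$, so $|\Phi|=1$ there. Collecting the zeros and poles of $\Phi$ in the disc, we can write $\Phi=U^+/U^-$, where $U^\pm$ are Blaschke products with algebraic coefficients.

A factor with zero $a$ is implemented by the stationary transitions

$$p_k\mapsto-a\,p_{k+1}+\sqrt{1-|a|^2}\;p_k',\qquad p_k'\mapsto\sqrt{1-|a|^2}\;p_{k+1}+\bar a\,p_k' .$$

These two images are orthonormal. The generating function from $p_k$ to $p_{k+1}$ is $z(z-a)/(1-\bar az)$.

We chain a fixed number of such stages from $f_1$ to $e_3$. In $\mathrm{ROT}_{+1}$, the transitions implement $U^\pm$ when the qubit is $|\pm\rangle$. In $\mathrm{ROT}_{-1}$, the two cases are exchanged. If one product has fewer factors, we pad its chain with stages $p_k\mapsto p_{k+1}$, $p'_k\mapsto p'_k$. The unimodular constants are included in the last stage.

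The generating functions for $e_3$ are now $z^NF(z^2)U^\pm(z)$, with the same $N=O(n)$ in both cases. The proof of Lemma 3.2 applies and gives

$$\alpha=\int|F(z^2)|^2\frac{2Y^2}{1+Y^2},\qquad\beta=\int|F(z^2)|^2\frac{2Y}{1+Y^2}.$$

Put $z=e^{i\theta}$. Then $|F(z^2)|^2=\cos^{4n}\theta$ and $Y=(2\sin\theta)^{2m}$. The denominator $1+Y^2$ lies between two positive constants. For fixed $k$, the beta integral gives $\int_0^{\pi/2}\cos^{4n}\theta\,\sin^{2k}\theta\,d\theta=\Theta(n^{-k-1/2})$. Taking $k=m$ and $k=2m$ completes the proof. ∎

## 4. GAP AMPLIFICATION

### 4.1. Turning a Gap into a Probability

Fix a rotator and a coin with success probability $q=q(n)\in(0,\frac12]$. For a 2QFA $\mathcal M$, the subroutine $\mathrm{SQ}(\mathcal M)$ sets the qubit to $|0\rangle$ and repeats the following steps.

1. Toss the coin. If it succeeds, measure the qubit in the basis $|0\rangle,|1\rangle$ and return the result.
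2. Run $\mathcal M$. Set $b=+1$ if it accepts and $b=-1$ if it rejects.
3. Run $\mathrm{ROT}_b$.

Put

$$A=\frac{(1-q)\alpha}q,\qquad B=\frac{(1-q)\beta}q .$$

These numbers depend on $n$, but not on $\mathcal M$ or $w$.

**Lemma 4.1.** *Let $\gamma=\gamma_{\mathcal M}(w)$. The subroutine $\mathrm{SQ}(\mathcal M)$ returns 1 with probability*

$$\pi=\frac{A+A^2+B^2\gamma^2}{2\big((1+A)^2+B^2\gamma^2\big)} .$$

*Proof.* Steps 2 and 3 together multiply $|+\rangle\langle-|$ by

$$\nu=f^a_{\mathcal M}(w)\,\mu+f^r_{\mathcal M}(w)\,\bar\mu=1-\alpha+i\beta\gamma .$$

Since $|0\rangle=(|+\rangle+|-\rangle)/\sqrt2$, a measurement after $t$ such iterations gives 1 with probability $(1-\operatorname{Re}\nu^t)/2$. Exactly $t$ iterations are completed with probability $q(1-q)^t$. Now

$$\sum_{t\ge0}q(1-q)^t\nu^t=\frac q{1-(1-q)\nu}=\frac1{1+A-iB\gamma},$$

and taking the real part gives the formula. ∎

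### 4.2. Characterization of Bounded Error

Let $\gamma_0(n)>0$. We say that 2QFAs $\mathcal M_1,\mathcal M_2$, with gaps $\gamma_1,\gamma_2$, *define $L$ at scale $\gamma_0$* if there is a constant $\rho>1$ such that, for all sufficiently long $w$,

$$w\in L\ \Rightarrow\ |\gamma_1(w)|\ge\max\{\gamma_0(n),\ \rho|\gamma_2(w)|\},$$

$$w\notin L\ \Rightarrow\ |\gamma_2(w)|\ge\max\{\gamma_0(n),\ \rho|\gamma_1(w)|\}.$$

Both machines may accept every input with probability extremely close to $\frac12$.

**Theorem 4.2.** *Let $\mathcal M_1,\mathcal M_2$ define $L$ at scale $\gamma_0$, and let $T(n)\ge1$ bound their expected runtimes. Let $c>1$ and $\epsilon>0$.*

1. *If $\gamma_0(n)=c^{-n}$, then a 2QFA recognizes $L$ with error bound $\epsilon$ in expected time $2^{O(n)}T(n)$. Apart from those of $\mathcal M_1$ and $\mathcal M_2$, its amplitudes are rational.*
2. *If $\gamma_0(n)=n^{-c}$, then a 2QFA recognizes $L$ with error bound $\epsilon$ in expected time $n^{O(1)}T(n)$. Apart from those of $\mathcal M_1$ and $\mathcal M_2$, its amplitudes are algebraic.*

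*Proof.* We first choose the rotator and the coin so that

$$A\to0,\qquad B\to0,\qquad A/B^2=o(\gamma_0^2)\qquad(n\to\infty).\tag{5}$$

In case 1, use the rotator of Figure 1 with $\tau\le10^{-6}c^{-2}$, and let $q=\tau^n$. Lemma 3.3 gives

$$A\le2(81\tau^3)^n,\qquad \frac\tau4\Big(\frac\tau{76}\Big)^n\le B\le2(9\tau)^n,$$

$$\frac A{B^2}=\frac{q\alpha}{(1-q)\beta^2}\le\frac{16}{\tau^2}\,(81\cdot76^2\,\tau)^n .$$

Since $81\cdot76^2<5\cdot10^5$, condition (5) holds.

In case 2, use Lemma 3.4 with $m>2c+1$, and let $q=(n+1)^{-m}$. Then $A=\Theta(n^{-m-1/2})$ and $B=\Theta(n^{-1/2})$. So $A/B^2=\Theta(n^{-m+1/2})$, and (5) holds again.

Let $\pi_i$ be the probability that $\mathrm{SQ}(\mathcal M_i)$ returns 1. By Lemma 4.1 and (5), uniformly in $w$,

$$\pi_i=(1+o(1))\,\frac{B^2}2\,\big(\gamma_i^2+o(\gamma_0^2)\big).$$

Fix $\theta$ with $\rho^{-2}<\theta<1$. For all sufficiently long $w\in L$, we obtain

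$$\pi_2\le\theta\pi_1\qquad\text{and}\qquad\pi_1\ge B^2\gamma_0^2/4 .$$

For sufficiently long $w\notin L$, the same holds with the indices exchanged.

Choose $k$ with $\theta^k\le\epsilon$. The new machine decides the remaining short inputs by a table. On other inputs it works in rounds, as in the restart technique of [YS10]:

1. Choose $i\in\{1,2\}$ uniformly, and run $\mathrm{SQ}(\mathcal M_i)$ $k$ times.
2. If all $k$ results are 1, accept if $i=1$ and reject if $i=2$. Otherwise, start a new round.

A round accepts with probability $\pi_1^k/2$ and rejects with probability $\pi_2^k/2$. Hence the overall probability of a wrong answer is at most $\theta^k\le\epsilon$.

The expected number of rounds is $O((B\gamma_0)^{-2k})$. Each round takes expected time $O((T(n)+n)/q)$. This gives both time bounds. ∎

**Corollary 4.3.** *A language is in $\mathrm{BQSPACE}(1)$ if and only if two 2QFAs define it at scale $c^{-n}$ for some $c>1$. The same holds for rational and for algebraic amplitudes.*

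*Proof.* One direction is Theorem 4.2. For the other, let $\mathcal M$ recognize $L$ with bounded error. The machine $\mathcal M_1$ runs $\mathcal M$, accepts if $\mathcal M$ accepts, and otherwise answers at random. The machine $\mathcal M_2$ runs $\mathcal M$, accepts if $\mathcal M$ rejects, and otherwise answers at random. Their gaps are $f^a_{\mathcal M}$ and $f^r_{\mathcal M}$, so they define $L$ at scale $2^{-n}$. ∎

**Corollary 4.4.** *Let $\mathcal M$ be a 2QFA with expected runtime at most $T(n)$, and let $L=\{w\mid\gamma_{\mathcal M}(w)\neq0\}$. Suppose that $|\gamma_{\mathcal M}(w)|\ge c^{-n}$ (resp., $n^{-c}$) for all sufficiently long $w\in L$. Then $L$ is recognized with any desired error bound in expected time $2^{O(n)}T(n)$ (resp., $n^{O(1)}T(n)$), with amplitudes as in Theorem 4.2.*

*Proof.* We may assume that $c\ge2$ is an integer. Take $\mathcal M_1=\mathcal M$. By Fact 2.3, there is a machine $\mathcal M_2$ with gap $(2c)^{-n}$ (resp., $(n+1)^{-c-1}$). These machines define $L$ with $\rho=2$, at scale $(2c)^{-n}$ (resp., $n^{-c-2}$). ∎

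### 4.3. Exact Counting

For absolutely halting machines with algebraic amplitudes, the lower bound on the gap holds automatically.

**Lemma 4.5.** *An absolutely halting 2QFA $\mathcal M$ halts within $N=|Q|(n+2)$ steps. If its amplitudes are algebraic, then there is a $c>1$ such that, for $n\ge1$, either $\gamma_{\mathcal M}(w)=0$ or $|\gamma_{\mathcal M}(w)|\ge c^{-n}$.*

*Proof.* Let $\psi_0$ be the initial vector. Let $V_t$ be the span of all vectors $E_{\omega_k}\cdots E_{\omega_1}\psi_0$ with $k\ge t$ and $\omega_1,\ldots,\omega_k\in\Omega_n$. Then

$$V_{t+1}=\sum_{\omega\in\Omega_n}E_\omega V_t\subseteq V_t .$$

If two consecutive spaces are equal, then all later ones are equal. By absolute halting, the sequence reaches $\{0\}$. So the dimensions decrease strictly until they are zero, and $V_N=\{0\}$.

It follows that the gap is a signed sum of $2^{O(N)}$ products, each consisting of at most $2N$ amplitudes and complex conjugates of amplitudes. These numbers lie in a fixed number field. Choose a positive integer $D$ whose product with each of them is an algebraic integer.

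Then $D^{2N}\gamma_{\mathcal M}(w)$ is an algebraic integer, and all its conjugates have modulus $2^{O(N)}$. If it is nonzero, its norm has modulus at least 1. Hence $|\gamma_{\mathcal M}(w)|\ge2^{-O(N)}$. ∎

**Theorem 4.6.** *For $\mathbb X\in\{\mathbb Q,\mathbb A\}$,*

$$\mathrm{C_=QSPACE}_{\mathbb X}(1)\ \cup\ \mathrm{coC_=QSPACE}_{\mathbb X}(1)\ \subseteq\ \mathrm{BQSPACE}_{\mathbb X}(1).$$

*The bounded-error machines run in expected time $2^{O(n)}$.*

*Proof.* Combine Lemma 4.5, Corollary 4.4, and closure under complement. ∎

The probability in Lemma 4.1 does not depend on the sign of the gap. Our method therefore does not cover all unbounded-error machines.

**Open Problem 1.** Is $\{w\mid\gamma_{\mathcal M}(w)>0\}$ in $\mathrm{BQSPACE}(1)$ for every absolutely halting 2QFA $\mathcal M$ with rational amplitudes?

## 5. SIMULATION OF TWO-HEAD AUTOMATA

### 5.1. Definitions

A *two-head automaton* $\mathcal H$ is a nondeterministic finite automaton with two independent two-way heads on ¢$w$\$. It has an initial state $p_0$, a final state $p_f$, and a finite set $\mathcal I$ of instructions

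$$I=(p,\sigma_1,\sigma_2,p',d_1,d_2).$$

This instruction applies when the state is $p$ and head $i$ scans $\sigma_i$ for $i=1,2$. It changes the state to $p'$ and moves head $i$ in direction $d_i$. We call $p$ its *source* and $p'$ its *target*. No instruction moves a head beyond an end-marker.

The automaton starts in $p_0$ with both heads on ¢. A computation is accepting if it ends in $p_f$ with both heads on ¢. We say that $\mathcal H$ *accepts in linear time* if every accepted word has an accepting computation of length $O(n+1)$. Other computations may be arbitrarily long.

### 5.2. The Simulation

**Lemma 5.1.** *For every two-head automaton $\mathcal H$, there are a rational $\lambda\in(0,1)$ and a 2QFA $\mathcal M$, with rational amplitudes and constant expected runtime, such that*

$$\gamma_{\mathcal M}(w)=\frac{12}{25}\sum_{C}\lambda^{2|C|+2}.$$

*The sum is over the accepting computations $C$ of $\mathcal H$ on $w$, and $|C|$ is the length of $C$.*

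*Proof.* The machine splits into $\mathsf{path}_1$ and $\mathsf{path}_2$, and $\mathsf{path}_i$ follows head $i$ of $\mathcal H$. Instructions are written on the register, so the two paths can interfere only if they have followed the same instructions.

Add a dummy instruction $I_0$ with target $p_0$ and stationary moves. The main states of $\mathcal M$ are the pairs $(i,I)$ with $i\in\{1,2\}$ and $I\in\mathcal I\cup\{I_0\}$. On entering $(i,I)$, the head moves in direction $d_i(I)$. The first step produces

$$\tfrac35|1,I_0\rangle+\tfrac45|2,I_0\rangle .$$

Put $\lambda=1/(|\mathcal I|+2)$. There are three kinds of further transitions.

1. For each $I\in\mathcal I\cup\{I_0\}$ and each $I'\in\mathcal I$ whose source is the target of $I$, there is a nonhalting register symbol $(I,I')$ with

$$E_{\sigma,(I,I')}=\lambda\sum_{i\,:\,\sigma_i(I')=\sigma}|i,I'\rangle\langle i,I| .$$

2. For each $I$ with target $p_f$, there are an accepting symbol $(I,+)$ and a rejecting symbol $(I,-)$. On ¢, their matrices are

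$$\frac\lambda2\,|\mathrm{halt}\rangle\big(\langle1,I|\pm\langle2,I|\big),$$

and on other tape symbols they are zero.

3. On the main states, the sum of $E^\dagger E$ over the matrices above is diagonal. Its entries are rational and at most $\lambda^2(|\mathcal I|+\frac12)\le\frac12$. With the remaining probability, each main state halts by a classical transition, accepting or rejecting with equal probability.

The machine is well-formed. After the first step, it halts in each step with probability at least $\frac12$. Transitions of the third kind contribute nothing to the gap.

Consider the register record of a sequence $I_0,I_1,\dots,I_t$ in which each target is the next source. Let $\chi_i=1$ if the symbols required of head $i$ agree with the tape along the moves of head $i$, and let $\chi_i=0$ otherwise. If $\chi_i=1$, let $x_i$ be the resulting position of head $i$. The unnormalized vector for this record is

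$$\lambda^t\Big(\tfrac35\chi_1\,|1,I_t\rangle|x_1\rangle+\tfrac45\chi_2\,|2,I_t\rangle|x_2\rangle\Big).$$

Suppose that $I_t$ has target $p_f$. Let $a_1$ and $a_2$ be the amplitudes of the two paths on square 0. Transitions of the second kind contribute

$$\frac{\lambda^2}4\big((a_1+a_2)^2-(a_1-a_2)^2\big)=\lambda^2a_1a_2$$

to the gap. This equals $\frac{12}{25}\lambda^{2t+2}$ if $\chi_1=\chi_2=1$ and $x_1=x_2=0$, and it is zero otherwise. The first case occurs exactly when $I_1,\dots,I_t$ is an accepting computation. Summing over all records proves the lemma. ∎

**Theorem 5.2.** *Every language accepted in linear time by a two-head automaton is in $\mathrm{BQSPACE}_{\mathbb Q}(1)$, and so is every Boolean combination of such languages. The error bound can be any positive constant, and the expected runtime is $2^{O(n)}$.*

*Proof.* The gap in Lemma 5.1 is zero on nonmembers and at least $2^{-O(n)}$ on members. Apply Corollary 4.4 and Fact 2.2. ∎

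### 5.3. Context-Free Languages

**Corollary 5.3.** *$\mathrm{BQSPACE}_{\mathbb Q}(1)$ contains*

1. *every language of a one-way nondeterministic two-head automaton,*
2. *every linear context-free language,*
3. *every language of a realtime nondeterministic one-counter automaton, and*
4. *the Dyck language on any number of bracket types.*

*Proof.* We apply Theorem 5.2. Returning both heads to ¢ at the end costs only $O(n)$ steps.

1. A shortest accepting computation repeats no configuration. Since the heads are one-way, its length is $O(n+1)$.

2. Take a grammar with rules of the forms $X\to\sigma Z$, $X\to Z\sigma$, and $X\to\varepsilon$. The heads start on squares 1 and $n$ and move inwards, checking a guessed derivation. When an $\varepsilon$-rule is guessed, head 1 must be one square to the right of head 2. To verify this, move head 1 one square left, then move both heads left together and check that they reach ¢ simultaneously.

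3. One head reads the input. The position of the other stores half the absolute value of the counter, rounded down. The sign and parity are kept in the finite control.

4. A word is outside the Dyck language in exactly two cases. Either it is unbalanced when the bracket types are ignored, or some opening bracket is matched, by depth, with a closing bracket of another type. A realtime nondeterministic one-counter automaton can check either condition. The claim follows from item 3 and closure under complement. ∎

**Fact 5.4** [Su75]. *Some linear context-free language is NL-complete under logarithmic-space reductions.*

**Corollary 5.5.** *A 2QFA with rational amplitudes recognizes an NL-complete language with bounded error.*

Item 3 of Corollary 5.3 also covers the language

$$L_{NH}=\Big\{a^xba^{y_1}b\cdots a^{y_t}b\ \Big|\ x,t,y_1,\dots,y_t\ge1\text{ and }x=\sum_{i=1}^ky_i\text{ for some }k\le t\Big\}.$$

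This language is nonstochastic [NH71]. It was recognized with unbounded error in [Ya11], and we now obtain bounded error.

### 5.4. Unary Languages

Bounded-error two-way probabilistic automata recognize only regular unary languages [Ka91]. We show that 2QFAs can carry out general computations on unary inputs.

**Fact 5.6** [Ha72]. *Every language in NL is accepted by a nondeterministic two-way finite automaton with some fixed number of heads.*

**Theorem 5.7.** *Let $K\subseteq\mathbb N$ be such that $\{a^m\mid m\in K\}$ is in NL. Then $\{a^{2^m}\mid m\in K\}$ is in $\mathrm{BQSPACE}_{\mathbb Q}(1)$.*

*Proof.* Let a $k$-head automaton accept $\{a^m\mid m\in K\}$. Its shortest accepting computations have length $O((m+1)^k)$. Represent each head by its distances from the two end-markers. This gives $2k$ counters $v_1,\dots,v_{2k}$ with values in $[0,m+1]$. Initially, $k$ of them are 0 and the other $k$ are $m+1$.

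We use the prime-power encoding of Minsky [Mi67]. Choose distinct odd primes $p_1,\dots,p_{2k}$ with product $\Pi$, and an integer $D$ with $2^D\ge\Pi^2$. A two-head automaton keeps each $v_i\bmod D$ in its finite control. The position of one head stores

$$X=\prod_ip_i^{\lfloor v_i/D\rfloor}\le2^{(m+1)/2}.$$

Using the other head as scratch space, it can multiply or divide $X$ by a constant, or test divisibility by a constant. Each operation takes time linear in the values involved. These operations implement increments, decrements, and zero tests on the counters.

On input $a^n$, the two-head automaton proceeds as follows.

1. It checks by repeated halving that $n=2^m$ for some $m$. This takes $O(n)$ steps.
2. It sets $X=n$. Let $\Pi'$ be the product of the primes assigned to the initially nonzero counters. While $2^D$ divides $X$, it replaces $X$ by $X\Pi'/2^D$. Each replacement at least halves $X$, so this takes $O(n)$ steps.
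3. It removes the remaining factor $2^{m\bmod D}$ and records the exponent. The $k$ counters in question now hold $m$, and it increments each of them once.
4. It simulates the $k$-head automaton. For members, $O((m+1)^k2^{m/2})=O(n)$ steps suffice.

All values fit on the tape. The automaton accepts in linear time, so Theorem 5.2 applies. ∎

For example, $\{a^{2^m}\mid m\ge0\}$ and $\{a^{2^p}\mid p\text{ is prime}\}$ are recognized with bounded error by 2QFAs with rational amplitudes.

## 6. CONCLUSION

We have shown that 2QFAs can amplify gaps of size $2^{-O(n)}$. Their bounded-error languages are exactly those defined by comparing two such gaps, and inverse-polynomial gaps can be amplified with polynomial overhead. In particular,

$$\mathrm{C_=QSPACE}_{\mathbb A}(1)\cup\mathrm{coC_=QSPACE}_{\mathbb A}(1)\subseteq\mathrm{BQSPACE}_{\mathbb A}(1),$$

and $\mathrm{BQSPACE}_{\mathbb Q}(1)$ contains the Boolean closure of the linear-time nondeterministic two-head languages.

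Besides Open Problem 1, two questions concern the limits of the simulation. A two-head computation of quadratic length contributes only $2^{-\Theta(n^2)}$ to the gap in Lemma 5.1, which is below the range of Theorem 4.2. Also, the machines of Section 5 take exponential expected time.

**Open Problem 2.** Is the language of every two-head automaton in $\mathrm{BQSPACE}(1)$?

**Open Problem 3.** Which of the languages in Corollary 5.3 can be recognized by bounded-error 2QFAs in polynomial expected time?

## REFERENCES

[AD11] S. Aaronson and A. Drucker. Advice coins for classical and quantum computation. *ICALP*, 2011. arXiv:1101.5355.

[AW02] A. Ambainis and J. Watrous. Two-way finite automata with quantum and classical states. *Theoretical Computer Science* 287, 2002.

[AY21] A. Ambainis and A. Yakaryılmaz. Automata and quantum computing. In *Handbook of Automata Theory*, 2021. arXiv:1507.01988.

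[BGRY16] Z. Bednárová, V. Geffert, K. Reinhardt, and A. Yakaryılmaz. New results on the minimum amount of useful space. *International Journal of Foundations of Computer Science* 27, 2016. arXiv:1405.2892.

[FGG08] E. Farhi, J. Goldstone, and S. Gutmann. A quantum algorithm for the Hamiltonian NAND tree. *Theory of Computing* 4, 2008.

[FK94] R. Freivalds and M. Karpinski. Lower space bounds for randomized computation. *ICALP*, 1994.

[GVWW13] F. A. Grünbaum, L. Velázquez, A. H. Werner, and R. F. Werner. Recurrence for discrete time unitary evolutions. *Communications in Mathematical Physics* 320, 2013.

[Ha72] J. Hartmanis. On non-determinancy in simple computing devices. *Acta Informatica* 1, 1972.

[Ka91] J. Kaņeps. Regularity of one-letter languages acceptable by 2-way finite probabilistic automata. *FCT*, 1991.

[KW97] A. Kondacs and J. Watrous. On the power of quantum finite state automata. *FOCS*, 1997.

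[LNY21] F. Le Gall, H. Nishimura, and A. Yakaryılmaz. Quantum logarithmic space and post-selection. *TQC*, 2021.

[Mi67] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[NH71] M. Nasu and N. Honda. A context-free language which is not acceptable by a probabilistic automaton. *Information and Control* 18, 1971.

[Re20] Z. Remscrim. The power of a single qubit: two-way quantum finite automata and the word problem. *ICALP*, 2020.

[Sc17] I. Schur. Über Potenzreihen, die im Innern des Einheitskreises beschränkt sind. *Journal für die reine und angewandte Mathematik* 147, 1917.

[Su75] I. H. Sudborough. A note on tape-bounded complexity classes and linear context-free languages. *Journal of the ACM* 22, 1975.

[Ya11] A. Yakaryılmaz. *Classical and Quantum Computation with Small Space Bounds*. PhD thesis, Boğaziçi University, 2011. arXiv:1102.0378.

[Ya12] A. Yakaryılmaz. Superiority of one-way and realtime quantum machines. *RAIRO – Theoretical Informatics and Applications* 46, 2012. arXiv:1102.3093.

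[YFSA12] A. Yakaryılmaz, R. Freivalds, A. C. C. Say, and R. Agadzanyan. Quantum computation with write-only memory. *Natural Computing* 11, 2012. arXiv:1011.1201.

[YS10] A. Yakaryılmaz and A. C. C. Say. Succinctness of two-way probabilistic and quantum finite automata. *Discrete Mathematics and Theoretical Computer Science* 12, 2010. arXiv:0903.0050.
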